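\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{{\cal E}}
\newcommand{\J}{{\cal J}}
\newcommand{\N}{{\cal N}}
\newcommand{\sql}{\sqrt{\lambda}}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}

\title{\bf One-loop energy of strings pulsating in both $AdS_5$ and $S^5$\\ at finite amplitude and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the one-loop energy of the circular string that pulsates in $AdS_5$ and $S^5$ at the same time and carries angular momentum $J$. The two singly wound $J=0$ solutions of arXiv:1009.2318 are edges of this three-parameter family. Its fluctuation equations are coupled and quasi-periodic in time, but all their frequencies follow from one elliptic integral and one quadratic equation. The one-loop energy is then an explicit, absolutely convergent series, valid in the whole stability region, which we determine. Its short string expansion contains odd zeta values and no $\log 2$ at any order, which corrects the earlier $J=0$ results. Extrapolated to small quantum numbers, it reproduces the first curvature correction for six towers of scalar operators known from the quantum spectral curve.
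\end{abstract}

\tableofcontents

\section{Introduction}

When the charges of a string in $AdS_5\times S^5$ are of order $\sql$, its energy is a classical term of order $\sql$ followed by a one-loop term of order one. Both are nontrivial functions of the charges divided by $\sql$. Together they contain the two highest powers of the charges in every order of the strong-coupling expansion of the dual anomalous dimension.

For pulsating strings \cite{min} the one-loop term was studied by Beccaria, Dunne, Macorini, Tirziu and Tseytlin \cite{bdmtt}, following work on the folded string \cite{bdfpt}. They took a string pulsating either in $S^2$ or in $AdS_3$, with no angular momentum. The fluctuations then decouple into Lam\'e equations. They obtained the stability angles exactly and summed them in the first three orders of the short string expansion. They used periodic fermions in a rotating frame, and recorded an objection to this choice by Mikhaylov, based on \cite{mikh}.

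Much has been learned since. The algebraic curve method \cite{gv} gave the one-loop energy of the folded string with angular momentum \cite{gssv}, and spinning strings were matched to the Konishi multiplet \cite{gssv,rt,bgmrt}. The quantum spectral curve (QSC) was solved numerically for many low-lying states \cite{ghjs,js}. Most recently, Drukker \cite{dr} solved it analytically, order by order in $1/\sql$, at fixed string level. These QSC results do not cover levels of order $\sql$. In that regime we know of no one-loop energy for pulsating strings at finite $\J=J/\sql\ne0$, apart from fast-string expansions (cf.\ \cite{mtt}), and of none for simultaneous pulsation in both spaces.

Here we treat the singly wound string with two independent oscillation numbers and arbitrary angular momentum. Let $\E(\N_A,\N_S,\J)$ be its classical energy divided by $\sql$. We show that the corresponding scalar superconformal primaries in the representation $[0,p,0]$ have dimensions
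\begin{equation}\label{main}
\Delta+2=\sql\;\E\Big(\frac{A}{\sql},\frac{B}{\sql},\frac{p+2}{\sql}\Big)+\frac{R}{\Om_A}+O\Big(\frac1{\sql}\Big),
\qquad A,B\ \text{odd}.
\end{equation}
Here $\Om_A$ is the average of $dt/d\tau$, and $R$ is the series defined in \eqref{Rl}--\eqref{E1}. No expansion in the amplitudes or in $\J$ is made. The quantum input is the standard semiclassical rule of \cite{dhn,vic}, as in \cite{bdmtt}, with the zero modes treated as collective coordinates.

Several ingredients are known. The classical solution belongs to the Neumann--Rosochatius class \cite{art}, and its $S^3$ and $AdS_3$ parts and their spectral curves appear in \cite{emz,kmmz,sm}. Building fluctuations from products of Lax eigenfunctions is a standard device of soliton theory, and is the idea behind \cite{gv,vic}. The fermionic boundary condition we find is that of \cite{mikh}. What is new is the explicit spectrum, including the resonant low modes, and the resulting energy.

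Section 2 describes the solution and solves the fluctuation equations. Section 3 states the quantization rule, and section 4 derives \eqref{main}. Section 5 contains the short string expansion. Section 6 collects the results and compares them with gauge theory. Appendix A gives details of the expansion, and appendix B checks it against the stability angles of \cite{bdmtt}.

\section{Pulsating string in $AdS_3\times S^3$}

\subsection{Classical solution}

In the metric
\begin{equation}
ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\phi_1^2+d\psi^2+\sin^2\!\psi\,d\phi_2^2+\cos^2\!\psi\,d\varphi^2
\end{equation}
take $\phi_1=\phi_2=\sigma$, and let the other coordinates depend on $\tau$ only. In conformal gauge $\dot t=\E/\cosh^2\rho$, $\dot\varphi=\J/\cos^2\psi$, and
\begin{equation}\label{vir}
\dot\psi^2+\sin^2\psi+\frac{\J^2}{\cos^2\psi}=\ka^2=\frac{\E^2}{\cosh^2\rho}-\dot\rho^2-\sinh^2\rho ,
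\end{equation}
with a constant $\ka$ obeying $\J\le\ka\le\E$. We assume $\J>0$ and reach $\J=0$ as a limit. For $\J=\ka=\E$ the string shrinks to the BMN geodesic.

The two sides of \eqref{vir} are related by $\psi\to i\rho$, $\J\to\E$. We treat them together, writing $Q=\pm\J$ or $Q=\pm\E$, and $y=\sin^2\psi$ or $y=-\sinh^2\rho$. Let $y_0<y_1$ be the roots of $(1-y)(\ka^2-y)=Q^2$. Then $\dot y^2=4y(y_0-y)(y_1-y)$, which is solved by
\begin{equation}\label{sol}
y=y_0\sin^2\alpha,\qquad \dot\alpha=\chi\equiv\sqrt{y_1-y_0\sin^2\alpha}\,.
\end{equation}
We also need
\begin{equation}\label{r}
r\equiv\sqrt{1-y_0}\,,\qquad y_1=\ka^2+r^2=1+Q^2/r^2 .
\end{equation}
Thus $r=\cos\psi_{\max}$ on the sphere and $r=\cosh\rho_{\max}$ in $AdS$. The pulsation frequency, the time average, and the mean velocity of $\varphi$ or $t$ are
\begin{equation}\label{om}
\frac1\om=\int_0^{2\pi}\!\frac{d\alpha}{2\pi\chi},\qquad
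\langle f\rangle=\om\int_0^{2\pi}\!\frac{d\alpha}{2\pi\chi}\,f,\qquad
\Om=\Big\langle\frac{|Q|}{1-y}\Big\rangle .
\end{equation}
Subscripts $A$ and $S$ will refer to $|Q|=\E$ and $|Q|=\J$.

The oscillation numbers are $\N_S=I(\ka,\J)$ and $\N_A=-I(\ka,\E)$, where $I=\frac1{2\pi}\oint\dot\psi\,d\psi$. Eliminating $\ka$ defines $\E(\N_A,\N_S,\J)$. Differentiation under the integral gives $\om\,dI=\ka\,d\ka-\Om\,d|Q|$, and so
\begin{equation}\label{law}
\Om_A\,d\E=\om_A\,d\N_A+\om_S\,d\N_S+\Om_S\,d\J .
\end{equation}

\subsection{Quadratic fluctuation equations}

We use the supercoset form of the Green--Schwarz action, reviewed in \cite{af}. For a bosonic background $g$ write $g^{-1}dg={\cal A}+P$, with ${\cal A}$ and $P$ of $\mathbb Z_4$ grade 0 and 2, and let $D=\partial+[{\cal A},\cdot\,]$. Parametrize the fluctuations as $g\,e^{\xi+\theta_1+\theta_3}$, where $\xi$ has grade 2. The linearized equations and Virasoro constraints are
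\begin{gather}
D_+D_-\xi=[P_-,[P_+,\xi]],\qquad {\rm Str}(P_\pm D_\pm\xi)=0,\label{bos}\\
\big[P_+,\,D_-\theta_1+[P_-,\theta_3]\big]=0,\qquad \big[P_-,\,D_+\theta_3+[P_+,\theta_1]\big]=0 .\label{fer}
\end{gather}
Let $\Phi$ be a superalgebra-valued solution of the Lax equations with spectral parameter $w$,
\begin{equation}\label{lax}
D_\pm\Phi+w^{\pm2}[P_\pm,\Phi]=0 .
\end{equation}
Its graded components give a solution of \eqref{bos} and \eqref{fer}:
\begin{equation}
\xi=\Phi^{(2)},\qquad \theta_1=w\,\Phi^{(1)},\qquad\theta_3=w^{-1}\Phi^{(3)} .
\end{equation}
Indeed, the odd components of \eqref{lax} make the second entries of both commutators in \eqref{fer} vanish. The even components are $D_\pm\xi=-w^{\pm2}[P_\pm,\Phi^{(0)}]$ and $D_\pm\Phi^{(0)}=-w^{\pm2}[P_\pm,\xi]$. Together with $D_+P_-=0$ they imply \eqref{bos}.

On the sphere we choose $g=e^{\varphi P_3}e^{\sigma M_{12}}e^{\psi P_1}$, where $P_a$ and $M_{ab}$ generate translations and rotations. We make the analogous choice in $AdS$. The connection is then independent of $\sigma$.

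The boundary condition for the fermions is fixed by requiring that the global supersymmetry variations $\theta=g^{-1}\varepsilon g$ be allowed fluctuations. Under $\sigma\to\sigma+2\pi$, each factor $e^{\sigma M_{12}}$ changes the sign of one $4\times4$ block of $g$. In our frame both blocks change sign, so $\theta$ is periodic. If only one frame rotates, as in \cite{bdmtt}, then $\theta$ is antiperiodic, in agreement with \cite{mikh}. This does not conflict with the BMN limit, because the frame keeps rotating when the amplitude goes to zero at fixed winding.

\subsection{Solution of the $2\times2$ linear problem}

Put $w^{\pm2}=c\pm s$, so that $c^2-s^2=1$. The Lax connection lies in $so(2,2)\oplus so(4)$. On $\mathbb C^{4|4}$ it therefore splits into four $2\times2$ blocks, labelled by $Q=\pm\E,\pm\J$. With Pauli matrices $\Sigma_i$, each block reads
\begin{gather}
\partial_\sigma\Psi=\tfrac i2\,a_i\Sigma_i\,\Psi,\qquad \partial_\tau\Psi=\tfrac i2\,b_i\Sigma_i\,\Psi,\label{lin}\\
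\vec a=\Big(s\dot\psi,\ c\sin\psi,\ \cos\psi+\frac{sQ}{\cos\psi}\Big),\qquad
\vec b=\Big(c\dot\psi,\ s\sin\psi+\frac{Q\sin\psi}{\cos^2\psi},\ \frac{cQ}{\cos\psi}\Big).\nonumber
\end{gather}
The flatness condition $\partial_\tau\vec a=\vec a\times\vec b$ is the equation of motion for $\psi$. By \eqref{vir},
\begin{equation}\label{k}
k^2\equiv\vec a^{\,2}=1+2Qs+\ka^2s^2 .
\end{equation}

Take $a_i\Sigma_i\Psi=k\Psi$, so that $\Psi\propto e^{ik\sigma/2}$, and let $\Psi_\uparrow$ be the component with $\Sigma_2=1$. Eliminating the other component gives $\partial_\tau\log\Psi_\uparrow=\frac i2\big[b_2+(k-a_2)\frac{b_3-ib_1}{a_3-ia_1}\big]$. With the flatness condition this becomes
\begin{equation}\label{dlog}
\partial_\tau\log\Psi_\uparrow=\frac{ik}2\,\frac{a_1b_1+a_3b_3}{k^2-a_2^2}
+\frac12\,\partial_\tau\Big[\log(k+a_2)-i\arctan\frac{a_1}{a_3}\Big].
\end{equation}
Now set
\begin{equation}
s=1/v,\qquad c=C/v,\qquad C=\sqrt{1+v^2}\,.
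\end{equation}
The other sign of $c$ will give the opposite frequency. The ratio in the first term of \eqref{dlog} equals $C(\ka^2+Qv-y)/(k^2v^2-C^2y)$. By \eqref{r}, its denominator can be written in two ways:
\begin{equation}
k^2v^2-C^2y=C^2\chi^2-(r-Qv/r)^2=k^2v^2\cos^2\alpha+(rv+Q/r)^2\sin^2\alpha .
\end{equation}
We also have $(rC+\chi)(C\chi-r+Qv/r)=C(\ka^2+Qv-y)+v\chi\,(rv+Q/r)$. Dividing this by the denominator gives
\begin{equation}
k\,\frac{rC+\chi}{r+C\chi-Qv/r}=k\,\frac{C(\ka^2+Qv-y)}{k^2v^2-C^2y}
+\partial_\tau\arctan\Big(\frac{rv+Q/r}{kv}\tan\alpha\Big).
\end{equation}
Over one period the total derivatives can only change the sign of $\Psi$. Hence
\begin{equation}\label{F}
\Psi\Big(\tau+\frac{2\pi}\om\Big)=\pm\,e^{i\pi kF_Q(v)/\om}\,\Psi(\tau),\qquad
\boxed{\ F_Q(v)=\Big\langle\frac{rC+\chi}{r+C\chi-Qv/r}\Big\rangle\ }
\end{equation}

The function $F_Q$ is a complete elliptic integral, with $F_Q(0)=1$ and $F_{-Q}(v)=F_Q(-v)$. It is analytic in the $v$-plane cut along $\pm i[1,\infty)$. To see this, put $v=\sinh u$ with $|{\rm Im}\,u|<\pi/2$. Since $\chi>|Q|/r$, the combination $C\chi-Qv/r$ is a positive multiple of $\cosh(u-u_0)$ with real $u_0$, and so has positive real part.

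At zero amplitude $r=1$ and $\chi=\om=\sqrt{1+Q^2}$, and \eqref{F} reduces to
\begin{equation}\label{F0}
(1+Qs)\,F_Q=cQ+\om .
\end{equation}

\subsection{Fluctuation modes}

Let $\Psi$ and $\Psi'$ solve \eqref{lin} in the blocks $Q$ and $Q'$. Since the blocks are traceless, $\Phi=\Psi\,\Psi'^{\,T}\Sigma_2$ solves \eqref{lax}. There are 16 ordered pairs $(Q,Q')$. Define $\ep_{\pm\E}=1$ and $\ep_{\pm\J}=-1$. The eight pairs with $\ep_Q\ep_{Q'}=1$ are bosonic, and the other eight are fermionic.

Periodicity in $\sigma$ requires $k+k'=2\ell$ with integer $\ell$. Write
\begin{equation}
q=\tfrac12(Q+Q'),\qquad d=\tfrac12(Q-Q') .
\end{equation}
By \eqref{k}, $k^2-k'^2=4d/v$. For $\ell\neq0$ this gives $k=\ell+d/(\ell v)$ and $k'=\ell-d/(\ell v)$. Substituting back into \eqref{k}, we get a quadratic equation,
\begin{equation}\label{quad}
\boxed{\ (\ell^2-1)\,v^2-2q\,v-\ka^2+d^2/\ell^2=0\ }
\end{equation}
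Up to multiples of $\om_A/2$ and $\om_S/2$, to be fixed in section 4, the frequency of the mode is
\begin{equation}\label{h}
h^{\ell}_{QQ'}(v)=\frac12\Big(\ell+\frac d{\ell v}\Big)F_Q(v)+\frac12\Big(\ell-\frac d{\ell v}\Big)F_{Q'}(v).
\end{equation}
This is regular at $v=0$. It is unchanged under $Q\leftrightarrow Q'$ and under $(Q,Q',v)\to-(Q,Q',v)$.

\section{Semiclassical quantization}

The rule of \cite{dhn,vic} quantizes the actions of an invariant torus and adds the zero-point energy of the normal modes. Let $\mu$ be their frequencies with respect to $\tau$; for a periodic orbit these are the stability angles divided by the period. The zero-point energy enters the Virasoro constraint, which changes with $E$ at the rate $\Om_A$. The two longitudinal modes cancel against the ghosts. Thus
\begin{equation}\label{rule}
E=\sql\;\E\Big(\frac{N_A}{\sql},\frac{N_S}{\sql},\frac p{\sql}\Big)+E_1+\dots,\qquad
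E_1=\frac1{2\Om_A}\sum(-1)^F\mu ,
\end{equation}
where $p$ is the angular momentum. Three points must be specified.

\emph{Branches.} Shifting a frequency by multiples of $\om_A$ or $\om_S$ relabels $N_A$ or $N_S$. For these to be occupation numbers, $\mu$ must tend to the BMN value $\sqrt{n^2+\ka^2}$ at zero amplitude, $n$ being the BMN mode number. Since $\om_A=\om_S$ at that point, we also fix a path: the sphere amplitude is turned on first, and the $AdS$ amplitude second.

\emph{Motion along the torus.} Each of $\rho$ and $\psi$ is the radius of a planar oscillator with zero angular momentum. Its action is quantized as $N+1$ with $N$ even. In \eqref{rule} we take $N_A,N_S$ even and represent each unit shift by two modes with $\mu=\om$.

\emph{Broken symmetries.} Their zero modes are collective coordinates. We choose the $SO(4)\times SO(4)$ singlet annihilated by all generators that lower $E$ and by those that raise $J$ at fixed $E$. This is the highest-weight state of a scalar superconformal primary in $[0,p,0]$, so $E=\Delta$. The zero modes enter the sum with the branch chosen above. For radial motion in $D$ dimensions this prescription gives the familiar shift $N\to N+D/2$.

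\section{One-loop correction to the energy}

\subsection{Frequencies and stability}

Let $\eta={\rm sign}\,Q$ and $\eta'={\rm sign}\,Q'$. At zero amplitude, the solution of \eqref{lin} with $k=\eta(1+Qs)$ is $e^{i\eta\sigma/2}e^{i\ka(s\sigma+c\tau)/2}$, where the first factor is the rotation of the frame. The product of two such solutions is the BMN plane wave with $n=\ka s$ and frequency $\ka|c|$. Comparison with \eqref{F0} fixes the branch:
\begin{equation}\label{mu}
n=\ell-\frac{\eta+\eta'}2,\qquad
\mu={\rm sign}(n)\Big[h^\ell_{QQ'}(v)-\frac{\eta\,\om_Q+\eta'\om_{Q'}}2\Big].
\end{equation}
Here $v$ is the root of \eqref{quad} that tends to $\ka/n$.

\paragraph{Modes with $|\ell|\ge2$.}
At zero amplitude the two roots $v_\pm$ of \eqref{quad} are the values of $\ka/n$ for the harmonics $\ell$ and $-\ell$. Since $h^{-\ell}=-h^\ell$, the $\om$ terms cancel between these two modes:
\begin{equation}\label{pair}
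\mu_\ell+\mu_{-\ell}=h^\ell_{QQ'}(v_+)+h^\ell_{QQ'}(v_-),\qquad \ell\ge2 .
\end{equation}
These modes are complete. For each $\ell$ the physical solutions form a space of dimension $16|16$. The 16 pairs and the two signs of $c$ give that many solutions. They are independent at zero amplitude, and hence, by analyticity, for generic parameters.

The reduced discriminant of \eqref{quad} is $QQ'+d^2/\ell^2+(\ell^2-1)\ka^2$. It is positive if $QQ'>0$. For $Q>0$ and $Q'=-\J$ it equals $(\ell\J-d/\ell)^2+(\ell^2-1)(\ka^2-\J^2)\ge0$. In these cases the roots, and hence the frequencies, are real.

Up to symmetries only the pair $(\E,-\E)$ remains. For it $h$ is even in $v$, and
\begin{equation}
1+v^2=\frac{(\ell^2-r_A^2)(\ell^2+r_A^2-1+\ka^2)}{\ell^2(\ell^2-1)} ,
\end{equation}
so the frequency is real for $|\ell|>r_A$. These modes are transverse to $AdS_3$ and obey the Lam\'e equation $\ddot\xi+(\ell^2+\ka^2-2y)\xi=0$. Its band edges are at $\ell^2+\ka^2=y_0,\ y_0+y_1,\ y_1$, so its finite gap is $1<|\ell|<r_A$. The low modes found below are all real. Exponentially growing modes therefore exist exactly when $r_A>2$, and the stability region is
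\begin{equation}\label{stab}
\cosh\rho_{\max}<2,\qquad\text{that is,}\qquad \E^2<12+4\ka^2 .
\end{equation}
There is no restriction on $\J$ or on the sphere amplitude.

\paragraph{Modes with $|\ell|\le1$.}
There are $16\times3=48$ of these. For $\ell=\pm1$, equation \eqref{quad} has one finite root if $q\ne0$, and we define
\begin{equation}\label{h1}
h_{QQ'}\equiv h^{1}_{QQ'}\Big(\frac{d^2-\ka^2}{2q}\Big).
\end{equation}
The solutions with $v=\infty$ have $w^2=\pm1$ and are global symmetries. By \eqref{law}, a symmetry that changes the charges by $(\delta E,\delta J)$ has frequency $\Om_A\delta E-\Om_S\delta J$, up to the choice of branch. The 48 modes fall into five groups.

\begin{enumerate}
\item[(a)] The 16 modes with $n=0$ are the symmetries already broken by the geodesic. They have $\mu=\frac12(\Om_Q+\Om_{Q'})$, and their graded sum is zero.

\item[(b)] The 8 modes with $\eta=\eta'$ and $\ell=-\eta$ have $|n|=2$. The root in \eqref{h1} tends to $\ka/n$, so \eqref{mu} gives $\mu=h_{QQ'}+\frac12(\om_Q+\om_{Q'})$. Their graded sum is $2h_{\E\E}+2h_{\J\J}-4h_{\E\J}$.

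\item[(c)] There are 12 bosons with $|n|=1$, six in each space. Two of the six have $\ell=0$ and form the planar oscillator of section 3. The other four tilt its plane. Their wave functions $\sin\psi(\tau)\,e^{\pm i\sigma}$ oscillate with frequency $\om$. The sum is $6\om_A+6\om_S$.

\item[(d)] Four fermions with $|n|=1$ come from the finite root for $(\E,-\J)$ and its three images under the symmetries of \eqref{h}. At $\E=\ka$ this root is $v=-(3\ka+\J)/4$. It tends to $-\ka$ along our path, so $n=\ell=-1$. Then \eqref{mu} gives $\mu=h_{\E,-\J}+\frac12(\om_A-\om_S)$.

\item[(e)] The remaining 8 fermions with $|n|=1$ are the supersymmetries of the geodesic that the pulsation breaks. Acting on a primary, they have $\delta E=\delta J=\frac12$. At $\N_A=0$, the branch with the required BMN limit is $\mu=\om_S+\frac12(\Om_A-\Om_S)$. The term $\om_S$ reflects the fact that such a generator replaces a bosonic quantum by a fermionic one.
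\end{enumerate}
Adding the five groups,
\begin{equation}\label{low}
\frac12\sum_{|\ell|\le1}(-1)^F\mu=2\om_A-2(\Om_A-\Om_S)+h_{\E\E}+h_{\J\J}-2h_{\E\J}-2h_{\E,-\J}\,.
\end{equation}

\subsection{Sum of the frequencies}

Define
\begin{align}
R_\ell&=\frac12\sum_{Q,Q'\in\{\pm\E,\pm\J\}}\ep_Q\ep_{Q'}\Big[h^\ell_{QQ'}(v_+)+h^\ell_{QQ'}(v_-)\Big],\qquad \ell\ge2,\label{Rl}\\
R_1&=\om_A+\om_S+h_{\E\E}+h_{\J\J}-2h_{\E\J}-2h_{\E,-\J}\,.\label{R1}
\end{align}
Equations \eqref{rule}, \eqref{pair} and \eqref{low} give the one-loop energy,
\begin{equation}\label{E1}
\boxed{\ E_1=-2+\frac{2\Om_S+\om_A-\om_S+R}{\Om_A},\qquad R=\sum_{\ell=1}^\infty R_\ell\ }
\end{equation}
By \eqref{law}, the terms $2\Om_S+\om_A-\om_S$ are absorbed by evaluating the classical energy at $p+2$, $A=N_A+1$ and $B=N_S-1$. This gives \eqref{main}.

It remains to show that the series converges. Write $F_Q=1+\sum_{j\ge0}g_j(Q)\,v^{j+1}$, and let $g_j^\pm=\frac12[g_j(Q)\pm g_j(Q')]$ and $T_j=v_+^j+v_-^j$. When $|v_\pm|<1$,
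\begin{equation}\label{ps}
h^\ell(v_+)+h^\ell(v_-)=2\ell+\sum_{j\ge0}\Big(\ell\,g_j^+\,T_{j+1}+\frac d\ell\,g_j^-\,T_j\Big).
\end{equation}
At large $\ell$ we have $v_\pm=O(1/\ell)$. Up to $O(\ell^{-4})$, \eqref{quad} gives $T_1=2q/\ell^2$, $T_2=2\ka^2/\ell^2$, and $T_j=0$ for $j\ge3$. So \eqref{ps} equals
\begin{equation}
2\ell+\frac1\ell\Big[Qg_0(Q)+\ka^2g_1(Q)+Q'g_0(Q')+\ka^2g_1(Q')\Big]+O(\ell^{-3}).
\end{equation}
Since $\sum_Q\ep_Q=0$, any term that depends on only one of $Q,Q'$ drops out of \eqref{Rl}. Hence $R_\ell=O(\ell^{-3})$, and the series converges absolutely throughout the region \eqref{stab}.

A cutoff on $n$ instead of $\ell$ gives the same result. At large $|\ell|$ one has $\mu=|\ell|+{\rm sign}(\ell)(c_Q+c_{Q'})+O(1/\ell)$ with some constants $c_Q$. Shifting the range of $\ell$ by $e=\frac12(\eta+\eta')$ changes the sum by $e^2+2e(c_Q+c_{Q'})$. This cancels in the graded sum, because $\sum_Q\ep_Q=\sum_Q\ep_Q\,\eta=0$.

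\section{Short string expansion}

\subsection{Structure to all orders}

Consider first the terms with $\ell\ge2$. The power sums in \eqref{ps} obey
\begin{equation}\label{rec}
T_0=2,\quad T_1=2Xq,\quad T_{j+2}=2Xq\,T_{j+1}+X(\ka^2-Yd^2)\,T_j,\qquad X=\frac1{\ell^2-1},\quad Y=\frac1{\ell^2}.
\end{equation}
The function $F_Q(v)$ is analytic in $(\ka^2,Q,v)$ near the origin, with rational Taylor coefficients. The bound $R_\ell=O(\ell^{-3})$ is uniform there. Thus $\sum_{\ell\ge2}R_\ell$ is analytic in $(\ka^2,\E^2,\J^2)$ and can be expanded term by term.

Each Taylor coefficient of $R_\ell$ is $\ell$ times a polynomial in $X$ and $Y$. It is therefore an odd rational function of $\ell$ with poles only at $0$ and $\pm1$. Its partial fractions are odd powers of $1/\ell$ and the combinations $(\ell-1)^{-i}-(-1)^i(\ell+1)^{-i}$. For even $i$ the sum over $\ell$ telescopes. The simple poles also telescope, since their residues add up to zero. The expansion of $R_1$ introduces no transcendental numbers.

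\emph{To all orders, the coefficients of $R$ are thus rational linear combinations of $1,\zeta_3,\zeta_5,\dots$}, where $\zeta_j=\zeta(j)$. In particular, $\log2$ never appears.

\subsection{Explicit coefficients}

Scale $\E$, $\J$ and $\ka$ to zero at fixed ratios, and let $M^2=\E^2-\J^2$. The terms of degree 0 and 2 in $R$ vanish. The next two, computed in appendix A, are
\begin{align}
R^{(4)}&=M^4\Big(\frac1{32}-\frac38\zeta_3\Big)+\frac3{32}\sum_{Q=\E,\J}(\ka^2-Q^2)^2,\label{R4}\\
R^{(6)}&=\frac{M^4}{128}\Big[(\E^2+\J^2)\Big(\frac{435}{64}+114\zeta_3+30\zeta_5\Big)-\ka^2\Big(\frac{115}4+132\zeta_3\Big)\Big]\nonumber\\
&\quad+\frac3{32}\sum_{Q=\E,\J}(\ka^2-Q^2)^2(\ka^2-6Q^2)
+\frac3{1024}\sum_{Q+Q'\ne0}\ep_Q\ep_{Q'}\frac{(\ka^2-d^2)^4}{q^2}.\label{R6}
\end{align}

The last sum has a pole at $\J=0$. It comes from $h_{\J\J}=F_\J(-\ka^2/2\J)$, whose argument is not small when $\J\sim\ka^2$. This is the regime relevant for large $\lambda$ at fixed charges, where $\J$, $\N_A$ and $\N_S$ are all of the same order. Keeping the argument finite, we find in appendix A
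\begin{equation}\label{soft}
h_{\J\J}=\om_S-\frac34\,\J\sqrt{\J^2+\ka^4/4}+O(\ka^6).
\end{equation}
In this regime $\ka^2\simeq2\N_S$ and $\E^2\simeq2\N$, with $\N=\N_A+\N_S$. Using \eqref{soft} in place of the expansion of $h_{\J\J}$ that went into \eqref{R4}, we get
\begin{equation}\label{Rsoft}
2R=\Big(\frac14-3\zeta_3\Big)\N^2+\frac34\N_A^2+\frac32\N_S^2-\frac32\J\Big(\sqrt{\J^2+\N_S^2}-\J\Big)+O(\N^3).
\end{equation}

\section{Summary and concluding remarks}

\subsection{Results}

The main result is \eqref{E1}, or equivalently \eqref{main}, with $F_Q$, $v_\pm$ and $h$ given by \eqref{F}, \eqref{quad} and \eqref{h}. It holds at finite $\N_A$, $\N_S$ and $\J$ in the whole stability region \eqref{stab}.

At $\J=0$, the edges $(A,B)=(1,N-1)$ and $(N-1,1)$ are the two strings of \cite{bdmtt}. Write their energy as $\sql\,\E(\N)+E_1$ with $\N=N/\sql$. Appendix B then gives
\begin{align}
\mathbb R\times S^2:\quad E_1&=-2+\sqrt{2\N}\Big[\frac34+\Big(\frac14-\frac34\zeta_3\Big)\N
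+\Big(\frac{119}{512}-\frac9{32}\zeta_3+\frac{15}{16}\zeta_5\Big)\N^2+\dots\Big],\label{S2}\\
AdS_3:\quad E_1&=-2+\sqrt{2\N}\Big[-\frac34+\Big(\frac{19}{16}-\frac34\zeta_3\Big)\N
+\Big(-\frac{1999}{512}+\frac{45}{32}\zeta_3+\frac{15}{16}\zeta_5\Big)\N^2+\dots\Big].\label{A3}
\end{align}
These replace the expansions $2+\sqrt{2\N}(1-4\log2)+\dots$ and $1+\sqrt{2\N}(\frac52-4\log2)+\dots$ of \cite{bdmtt}. The differences come from the fermionic boundary condition and from the treatment of the low modes.

For general charges, put $N=A+B$ and $J=p+2$. Combining \eqref{Rsoft} with the classical expansion \eqref{cl} gives
\begin{align}\label{D2}
(\Delta+2)^2={}&2\sql\,N+J^2+\frac12N(5A-B)+\frac1{\sql}\Big[NJ^2-\frac N8\big(13A^2+11AB+B^2\big)\nonumber\\
&+\Big(\frac14-3\zeta_3\Big)N^2+\frac34A^2+\frac32B^2-\frac32J\Big(\sqrt{J^2+B^2}-J\Big)\Big]+\dots
\end{align}
In each order in $1/\sql$ we control the two highest degrees in the charges. Lower degrees belong to higher loops. The square root shows that the polynomial dependence on the charges found for leading Regge trajectories \cite{bgmrt} fails for these states.

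\subsection{Interpolation to finite quantum numbers}

The derivation assumes large charges. The comparisons below use small ones, so they are tests of the result and not consequences of it.

\paragraph{First curvature correction.}
At string level $N/2$, the quadratic Casimir $\frac12[(\Delta+2)^2-J^2]$ behaves as $\sql\,N+j_1+\dots$. Equation \eqref{D2} gives $j_1=N(5A-B)/4$:
\begin{center}
\begin{tabular}{c|c|cc|ccc}
level&1&\multicolumn{2}{c|}{2}&\multicolumn{3}{c}{3}\\ \hline
$(A,B)$&$(1,1)$&$(1,3)$&$(3,1)$&$(1,5)$&$(3,3)$&$(5,1)$\\
$j_1$&2&2&14&0&18&36
\end{tabular}
\end{center}
For the scalar towers that start at $p=0$, the numerical QSC \cite{ghjs,js} gives $j_1=2$ at level one (the Konishi tower) and $j_1=2,14$ at level two. At level three it gives $0,\ 18,\ 36,\ 20,\ \frac{27}2,\ \frac{27}2$. All six of our values occur. The value 18 requires pulsation in both spaces. The constant shift $-2$ in $\Delta$ also agrees with \cite{ghjs}.

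\paragraph{Second curvature correction.}
For the towers with $j_1=2$ at levels one and two, the QSC coefficients of $1/\sql$ in $(\Delta+2)^2$ are
\begin{equation}\label{qsc}
2J^2-2-12\zeta_3,\qquad \tfrac12\Big(5J^2-16\pm3\sqrt{J^4-4J^2+36}\Big)-48\zeta_3 ;
\end{equation}
see eqs.\ (2.17) and (1.2) of \cite{dr}, and also \cite{egr}. For $A=1$ and $J\gg N$, \eqref{D2} gives $NJ^2-\frac18N^3-(\frac18+3\zeta_3)N^2+O(N)$. With the upper sign and at large $J$, both expressions \eqref{qsc} agree with this if the remainder is $-N/4$. That is the two-loop term proposed for spinning strings in \cite{bgmrt}.

The splitting in \eqref{qsc} can also be compared. Replacing four quanta with $|n|=1$ by two quanta of group (b) changes the world-sheet energy by $2(h_{\J\J}-\om_S)$. By \eqref{soft} this lowers $(\Delta+2)^2$ by $3J\sqrt{J^2+B^2}/\sql$, which matches at large $J$.

\paragraph{Large amplitude.}
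Take $\N_A=0$ and $\J\to0$ with $\ka\gg1$. Then $r_S\to0$ and $\Om_S=\om_S\simeq\ka-1/(4\ka)$. For $v=\ka/x$ with fixed $x>0$, \eqref{F} gives $kF_\J\simeq2\om_S+kx/(2\ka)$, where $k^2=1+x^2$. The values of $4\ka(\mu-\ka)$ tend to $2n^2$ in $AdS$, to $2|\ell|\sqrt{\ell^2-1}-1$ on the sphere, and to $2(\ell\pm\frac12)^2-1$ for the fermions. Taking the limit term by term,
\begin{equation}
\Delta-N\simeq\frac{\lambda}{4(N+c_0)},\qquad
c_0=-4\sum_{\ell\in\mathbb Z}\Big(|\ell|\sqrt{\ell^2-1}-\ell^2+\frac12\Big)\approx2.69 .
\end{equation}
This is a finite-size correction of the kind studied in \cite{mtt}. The lowest $SO(6)$ singlets made of $N=2$ and $N=4$ scalars have one-loop anomalous dimensions $12$ and $13-\sqrt{41}$ in units of $\lambda/16\pi^2$ \cite{bks}. They correspond to $c_0=1.29$ and $1.98$, which extrapolate linearly in $1/N$ to about $2.68$. With only two short operators this agreement is merely indicative.

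\medskip
We have not treated higher winding numbers, for which more harmonics are resonant, or the unstable region $\cosh\rho_{\max}>2$. It would be interesting to recover $R$ from the large-level limit of the string polynomials of \cite{dr}.

\appendix

\section{Details of the short string expansion}

Let $z=\ka^2$, and assign degree one to $\ka$, $Q$ and $v$. After expansion in $y_0$, all averages reduce to integrals of powers of $\sin^2\alpha$. From \eqref{om},
\begin{equation}\label{omx}
\om=1-\frac{z-3Q^2}4-\frac{5z^2-66zQ^2+69Q^4}{64}-\frac{11z^3-327z^2Q^2+933zQ^4-633Q^6}{256}+\dots
\end{equation}
Integrating $\partial z/\partial I=2\om$ from $z=Q^2$ gives
\begin{equation}\label{cl}
z=Q^2+2I+IQ^2-\tfrac12I^2-\tfrac14IQ^4+\tfrac32I^2Q^2-\tfrac18I^3+\dots
\end{equation}
Equating its values at $(Q,I)=(\J,\N_S)$ and $(\E,-\N_A)$ gives the classical terms in \eqref{D2}.

From \eqref{F},
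\begin{equation}\label{Fm1}
F_Q-1=\Big\langle\frac{(C-1)(r-\chi)+Qv/r}{r+C\chi-Qv/r}\Big\rangle ,
\end{equation}
and expanding this gives the coefficients $g_j$:
\begin{align}\label{G}
\frac{F_Q-1}v={}&\frac Q2+\frac1{16}\Big[7zQ-9Q^3+(3Q^2-z)v-2Qv^2\Big]+\frac1{32}\Big[13z^2Q-50zQ^3+39Q^5\nonumber\\
&-(z^2-12zQ^2+13Q^4)v+(7Q^3-5zQ)v^2+(z-3Q^2)v^3+2Qv^4\Big]+\dots
\end{align}

The graded sum $\sum\ep_Q\ep_{Q'}Q^iQ'^j$ equals $4(\E^i-\J^i)(\E^j-\J^j)$ for even $i,j$, and vanishes otherwise. It therefore annihilates $1$, $q^2$ and $d^2$, and acts on higher monomials as
\begin{equation}\label{str}
q^4,d^4\to\tfrac32M^4,\quad q^2d^2\to-\tfrac12M^4,\quad
q^6,d^6\to\tfrac{15}8M^4(\E^2+\J^2),\quad q^4d^2,q^2d^4\to-\tfrac18M^4(\E^2+\J^2).
\end{equation}

\paragraph{Terms with $\ell\ge2$.}
Insert \eqref{G} and \eqref{rec} into \eqref{ps}, apply \eqref{str}, and simplify with $XY=X-Y$. This gives
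\begin{align}
R_\ell^{(4)}&=\frac{\ell M^4}{16}\big(-2XY+5X^2-12X^3-3Y^2\big),\\
R_\ell^{(6)}&=\frac{\ell M^4}{128}\Big[(\E^2+\J^2)\big(48XY-87X^2+147X^3-156X^4+240X^5+39Y^2+15Y^3\big)\nonumber\\
&\qquad\qquad+z\big(-56XY+104X^2-192X^3+288X^4-48Y^2\big)\Big].
\end{align}
The sums over $\ell\ge2$ follow from partial fractions:
\begin{gather}
\sum\ell XY=\tfrac14,\qquad\sum\ell X^2=\tfrac5{16},\qquad\sum\ell X^3=\tfrac14\zeta_3-\tfrac7{32},\qquad
\sum\ell X^4=\tfrac{45}{256}-\tfrac18\zeta_3,\nonumber\\
\sum\ell X^5=\tfrac1{16}\zeta_5+\tfrac5{64}\zeta_3-\tfrac{77}{512},\qquad \sum\ell Y^j=\zeta_{2j-1}-1 .
\end{gather}
Hence
\begin{equation}\label{high}
\sum_{\ell\ge2}R_\ell=M^4\Big(\frac{107}{256}-\frac38\zeta_3\Big)
+\frac{M^4}{128}\Big[(\E^2+\J^2)\Big(30\zeta_5+114\zeta_3-\frac{10551}{64}\Big)+z\Big(\frac{1273}8-132\zeta_3\Big)\Big]+\dots
\end{equation}

\paragraph{The term $R_1$.}
Inserting \eqref{G} into \eqref{h1} gives $h_{QQ'}=H(q,d)+3(z-d^2)^4/(512q^2)+\dots$, where
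\begin{align}\label{H}
H={}&1+\frac{3d^2-z}4+\frac{-11z^2+18zq^2+78zd^2-126q^2d^2-75d^4}{64}
+\frac1{256}\Big[-35z^3+z^2(174q^2+519d^2)\nonumber\\
&-z(156q^4+2700q^2d^2+1245d^4)+1716q^4d^2+4446q^2d^4+777d^6\Big].
\end{align}
Equation \eqref{R1} is half the graded sum of $h_{QQ'}$, with $\om_Q$ in place of $h_{Q,-Q}$. By \eqref{omx},
\begin{equation}\label{diff}
\om_Q-H(0,Q)=\tfrac3{32}(z-Q^2)^2\big(1+z-6Q^2\big)+\dots
\end{equation}
By \eqref{str}, half the graded sum of $H$ is
\begin{equation}\label{Hs}
-\frac{99}{256}M^4+\frac{M^4}{128}\Big[\frac{5493}{32}(\E^2+\J^2)-\frac{1503}8z\Big].
\end{equation}
Adding \eqref{high}, \eqref{Hs}, the pole terms, and \eqref{diff} for $Q=\E,\J$ gives \eqref{R4} and \eqref{R6}.

\paragraph{The regime $\J\sim\ka^2$.}
Put $Qv=-z/2$ in \eqref{Fm1}, and expand in $z$ at fixed $C$. Then $Q^2=z^2/[4(C^2-1)]$. To the order needed, the numerator is
\[
-\tfrac12\big[Cz-(C-1)y\big]-\tfrac18(C-1)(z^2-y^2)-\tfrac14z^2 ,
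\]
and the denominator is $1+C-\frac12Cy$. The averages are $\langle y\rangle=\frac12(z-Q^2)+\frac1{16}z^2$ and $\langle y^2\rangle=\frac38z^2$. Therefore
\begin{equation}
h_{QQ}=1-\frac z4-\frac{z^2}{64}\Big(5+\frac{12}{1+C}\Big)+O(z^3)=\om-\frac34Q^2C+O(z^3),
\end{equation}
which is \eqref{soft}.

\section{Comparison with the Lam\'e stability angles at $\J=0$}

For the string on $\mathbb R\times S^2$, set $\E=\ka<1$ and let $\J\to0$. Then $\Om_S\to0$ and $h_{\J\J}\to\om_S$, because the root in \eqref{h1} goes to infinity and the mode becomes a rotation. In \eqref{R4} and \eqref{R6} one must therefore drop the $1/\J^2$ term and add \eqref{diff} at $Q=0$ once more. The result is
\begin{equation}\label{B1}
\om_A-\om_S+R=\frac34\ka^2+\Big(\frac{11}{64}-\frac38\zeta_3\Big)\ka^4+\Big(\frac{25}{256}-\frac9{64}\zeta_3+\frac{15}{64}\zeta_5\Big)\ka^6+\dots
\end{equation}
Dividing by $\Om_A=\ka=\sqrt{2\N}\,(1-\frac18\N-\frac5{128}\N^2+\dots)$ gives \eqref{S2}.

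For the string in $AdS_3$, set $\ka=\J\to0$. With $(A,B)=(N-1,1)$, the relevant combination is
\begin{equation}\label{B2}
\om_S-\om_A+R=-\frac34\E^2+\Big(\frac{77}{64}-\frac38\zeta_3\Big)\E^4+\Big(-\frac{1527}{512}+\frac{57}{64}\zeta_3+\frac{15}{64}\zeta_5\Big)\E^6+\dots
\end{equation}
Dividing by $\Om_A=\E(1-\frac12\E^2+\frac{15}{16}\E^4+\dots)$, with $\E=\sqrt{2\N}\,(1+\frac58\N-\frac{77}{128}\N^2+\dots)$, gives \eqref{A3}.

Both series can be checked without using $F_Q$. Take the expanded stability angles in section 5 of \cite{bdmtt}, convert them to frequencies $\mu(n)$, and evaluate the fermionic ones at half-integer $n$. With the low modes counted as in our section 4.1, the two sums are
\begin{gather}
\om_S+4\sum_{n\ge1}\sqrt{n^2+\ka^2}+4\sum_{n\ge2}\mu_{S^5}(n)-8\sum_{n\ge3/2}\mu_F(n),\\
2\sum_{n\ge2}\mu_{I}(n)+\sum_{n\ge2}\mu_{II}(n)-8\sum_{n\ge3/2}\mu_{III}(n),
\end{gather}
up to terms independent of the amplitude. With a common cutoff, their terms of degree 2, 4 and 6 reproduce \eqref{B1} and \eqref{B2}. In the second sum $\mu=(2\pi n-\nu_n)/{\cal T}_\tau$ in the notation of \cite{bdmtt}. The overall sign of the coefficient $\nu^{(3)}_{II,n}$ printed there has to be reversed, as convergence of the sum already requires.

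\end{document}
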